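\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\av}{av}

\begin{document}

\title{Minimax Rates of Non-Stationary Source Separation\\ for Convolutive Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In acoustics, sources reach the sensors through filters that can be much longer than the time over which the sources are stationary. We determine how accurately such mixtures can be separated. For independent sources mixed by an unknown filter of length $L$ and observed at $T$ time points, we construct an estimator whose interference, averaged over frequency under a single ordering of the sources, is of order $L/T$. The bound holds up to $L$ proportional to $T$ and depends only logarithmically on the conditioning of the filter. It is attained without knowledge of $L$, with a block length that does not grow with $L$. The sources may be non-Gaussian, have infinite-range dependence and have unknown time-varying spectra, provided that their block-averaged covariances differ. The rate cannot be improved even for Gaussian sources with known laws, so consistent separation is possible exactly when $L/T\to0$. In contrast, treating each frequency band on its own can require $T$ of order $L^2$. The estimator is built from pairwise tests and is not computationally efficient.
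\end{abstract}

\section{Introduction}\label{sec:intro}

Blind source separation seeks to recover $p$ independent signals from $p$ recorded mixtures of them. When the signals arrive with delays and echoes, the mixing is \emph{convolutive},
\begin{equation}\label{eq:model}
X_t=\sum_{u=0}^{L}A_uZ_{t-u}+N_t,\qquad t=1,\dots,T.
\end{equation}
Here $Z_t\in\mathbb{R}^p$ holds the sources, the real $p\times p$ matrices $A_0,\dots,A_L$ are unknown, and $N_t$ accounts for noise and model error. Taking $L=0$ gives the instantaneous model. For speech in a room, $L$ is typically in the thousands.

Non-stationary source separation (NSS) identifies the mixing from changes in the covariances of the sources over time \cite{CC,PC}. Its statistical theory has been developed for $L=0$. Bachoc, Muehlmann, Nordhausen and Virta \cite{BMNV} proved consistency and asymptotic normality of the joint diagonalization estimator NSS-JD. They consider finitely dependent Gaussian sources and a growing number of blocks of fixed length. They cite speech as a motivation and leave non-Gaussian sources and infinite-range dependence open. Bi et al.\ \cite{Bi} recently obtained minimax rates for instantaneous Gaussian mixtures of growing dimension.

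For $L>0$, the usual approach is to take Fourier transforms of frames of the data and solve an instantaneous problem at each frequency \cite{PS}. This meets two well-known difficulties. First, each frequency returns the sources in its own order. This \emph{permutation problem} is commonly handled through the continuity of the filters or the similarity of neighboring frequencies \cite{MIZ,SP}. Second, a frame must be long enough to cover the filter. Long frames are few, and they average out the non-stationarity on which the method relies. Araki et al.\ \cite{Araki} described the resulting trade-off in the frame length as a fundamental limitation of the frequency-domain approach.

Algorithms designed to avoid these difficulties include \cite{BAK,KH}. On the theoretical side, identifiability from exact moments is known under various assumptions \cite{YW,RRM}. Cram\'er--Rao bounds exist for independent vector analysis, which models each frequency as an instantaneous mixture \cite{AFPA}. Sun and Donoho \cite{SD} give a nearly linear sample size for deconvolving a single channel with sparse independent inputs. We know of no earlier risk bound for separating non-stationary sources in \eqref{eq:model} when $L$ grows with $T$.

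We show that neither difficulty affects the best attainable rate. The minimax interference is of order $\min\{1,(L+1)/T\}$, the same as if the laws of the sources were known. The sources must be distinguishable through covariances averaged over blocks of some length $s$. This length must exceed a constant, but it may be arbitrarily small compared with $L$. We also show that a lower bound on $s$ is unavoidable, and that band-by-band separation can need $T$ of order $L^2/s$.

The estimator selects among candidate filters by pairwise tests, following Le Cam \cite{LC} and Birg\'e \cite{Birge}. The main new step is a test between two arbitrary filters that has the optimal order of error exponent, uniformly over the unknown laws of the sources. It draws on sign-symmetric estimating functions \cite{AC,KM}, on commutation equations for block structure \cite{MM}, and on the continuity of source spectra in frequency exploited in \cite{SP}.

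Section \ref{sec:nss} describes the model and the estimator. Section \ref{sec:main} lists the assumptions and states the main results. Examples are given in Section \ref{sec:examples} and open questions in Section \ref{sec:conclusion}. All proofs are in the appendices.

\section{Convolutive non-stationary source separation}\label{sec:nss}

\subsection{Convolutive NSS model}

Write $A(\omega)=\sum_uA_ue^{-\ii u\omega}$. For $\kappa\ge2$, let $\mathcal A(L,\kappa)$ be the set of $(A_0,\dots,A_L)$ with $\|A(\omega)\|\le\kappa$ and $\|A(\omega)^{-1}\|\le\kappa$ for all real $\omega$, where $\|\cdot\|$ is the operator norm. The inverse need not be causal.

Let $U$ be the cyclic shift on $\mathbb{C}^T$, $(Ux)_t=x_{t-1}$. A \emph{scalar filter} is a complex polynomial in $U$, and a \emph{filter} is a $p\times p$ array of scalar filters. The discrete Fourier transform identifies a filter $G$ with matrices $G(\omega)$, $\omega\in\Omega=\{2\pi k/T:0\le k<T\}$. We write $\av$ for an average, $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|M\|_2^2=T^{-1}\tr(MM^*)$. For a filter, $\|G\|_2^2=\av_\omega\|G(\omega)\|_F^2$. We obtain $\off G$ by setting the $p$ diagonal entries of $G$ to zero.

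Stack the variables with $1\le t\le T$ into vectors $X,Z,N\in\mathbb{R}^{pT}$. Linear and circular convolution differ only at the first $L$ time points. Hence \eqref{eq:model} reads
\begin{equation}\label{eq:circ}
X=AZ+f+N,\qquad f\in\cE_L,
\end{equation}
where $\cE_L$ is the $pL$-dimensional space of signals supported on those time points.

Each source can be recovered only up to a scalar filter, and the sources only up to their order. For an invertible filter $\hat A$, put $G=\hat A^{-1}A$ and
\begin{equation}\label{eq:loss}
\ell(\hat A,A)=\min_{\pi}\sum_{j=1}^p\av_{\omega\in\Omega}\Big(1-\frac{|G_{\pi(j)j}(\omega)|^2}{\sum_k|G_{\pi(j)k}(\omega)|^2}\Big).
\end{equation}
Each term is the share of an output's squared gain that comes from the wrong sources. The \emph{same} permutation $\pi$ is used at all frequencies, so a small loss requires solving the permutation problem. For constant matrices, $\ell/(p-1)$ is the squared minimum distance index of \cite{INOO}.

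\subsection{Estimate of the mixing filter}\label{sec:estimator}

The construction uses constants $b$, $\gamma$ and $C_1$, which are fixed in the appendices. For a filter $G$, let
\[
\Delta(G)=\min_\Pi\|\off(G\Pi)\|_2,
\]
the minimum being over constant permutation matrices. Given invertible filters $B_0,B_1$, put $G=B_0^{-1}B_1$. Call $\omega$ \emph{regular} if $\|G(\omega)\|\le b$ and $\|G(\omega)^{-1}\|\le b$, and let $\beta$ be the proportion of irregular frequencies. Let $\tilde G$ equal $G$ at regular frequencies and $I$ elsewhere. We use the symmetric discrepancy
\[
d(B_0,B_1)^2=\beta+\Delta(\tilde G)^2+\Delta(\tilde G^{-1})^2 .
\]
With $P_i$ the projection on the $i$th component, we also use the pseudometric
\[
d_P(B_0,B_1)^2=\sum_{i=1}^p\|B_0P_iB_0^{-1}-B_1P_iB_1^{-1}\|_2^2 .
\]

A \emph{level} is an integer $L<T$ such that $L+1$ is a power of two. Put $n_L=(L+1)\log\kappa$ and $r_L=(n_L/T)^{1/2}$. Let $\mathcal B_L$ be a maximal subset of $\mathcal A(L,\kappa)$ in which distinct $B,B'$ satisfy
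\begin{equation}\label{eq:net}
\|B-B'\|>\gamma/\kappa\quad\text{or}\quad d_P(B,B')>r_L/\kappa^2 .
\end{equation}
It is finite by compactness. The candidates are the members of all the $\mathcal B_L$, each labeled by its level.

Every pair of candidates is compared once. Let $L'$ be the larger of their levels. If $d^2T\ge C_1n_{L'}$, the winner is chosen by the test of Proposition \ref{prop:pair}, with $\cE=\cE_{L'}$. Otherwise the candidate of lower level wins, with ties broken arbitrarily. The estimate $\hat A$ is a candidate $B$ minimizing
\begin{equation}\label{eq:crit}
\max\{d(B,B'):B'\text{ wins against }B\},\qquad\max\emptyset=0 .
\end{equation}

The idea of the test is as follows. A candidate asserts two symmetries of the covariance of the data. Changing the sign of one source leaves it unchanged. Shifting all frequencies of the sources slightly leaves it almost unchanged, because the sources have short memory. A wrong candidate violates the first symmetry if it mixes the sources, and the second if it orders them differently at different frequencies. We measure these violations against the block autocovariances of the \emph{competitor's} outputs. These need to be informative only when the competitor is correct, and then it has removed the reverberation. This is why the block length need not grow with $L$.

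\section{Large-sample properties}\label{sec:main}

\subsection{Assumptions}

Let $Z^{(j)}=(Z^{(j)}_1,\dots,Z^{(j)}_T)'$ be the $j$th source and $\Gamma_j$ its covariance matrix.

\begin{cond}\label{c:law}
The vectors $Z^{(1)},\dots,Z^{(p)}$ are independent. Each $Z^{(j)}$ has the same law as $-Z^{(j)}$ and satisfies the logarithmic Sobolev inequality
\[
\EE[\varphi^2\log\varphi^2]-\EE\varphi^2\log\EE\varphi^2\le2\,\EE|\nabla\varphi|^2
\]
for all smooth functions $\varphi$ of $Z^{(j)}$.
\end{cond}

The constant $2$ only fixes the scale of the sources. The condition holds for centered Gaussian sources with $\Gamma_j\le I$, and more generally for odd $1$-Lipschitz functions of a standard Gaussian vector. Periods of silence are allowed.

\begin{cond}\label{c:memory}
There is a summable sequence $(a_h)_{h\ge0}$ with $|(\Gamma_j)_{t,t'}|\le a_{|t-t'|}$ for all $j,t,t'$.
\end{cond}

This replaces finite dependence. It does not restrict how quickly the covariances change with $t$.

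For a block length $s$, define the moving average $\cS M=s^{-1}\sum_{u=0}^{s-1}U^uMU^{-u}$. The entries of $\cS\Gamma_j$ are the autocovariances of source $j$ averaged over $s$ consecutive times.

\begin{cond}\label{c:gap}
There is $\delta\in(0,1]$ such that, for all $j\ne k$ and all scalar filters $g,g'$,
\[
\|g\,(\cS\Gamma_k)-(\cS\Gamma_j)\,g'\|_2^2\ge\delta\,(\|g\|_2^2+\|g'\|_2^2).
\]
\end{cond}

The cross-covariance of $Z^{(j)}+gZ^{(k)}$ and $Z^{(k)}-g'^*Z^{(j)}$ is $g\Gamma_k-\Gamma_jg'$. The condition thus says that mixing two sources produces a correlation that survives block averaging.

For serially uncorrelated sources, it says that no averaged variance profile is nearly proportional to a cyclic shift of another. Without the shifts, this is the classical condition of \cite{PC}. Shifts enter because a delay is a filter: a Gaussian source cannot be separated from an independent, delayed copy of itself.

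If the condition holds for $s$, it holds for every divisor of $s$, since the longer average is an average of shifts of the shorter one. Slowly varying sources therefore do not require long blocks.

\subsection{Upper and lower bounds}

\begin{thm}\label{thm:upper}
Let $p\ge2$, $\delta$ and $(a_h)$ be given. There are constants $s_0$ and $C$, depending only on these, with the following property. Let $s_0\le s\le T$, assume Conditions \ref{c:law}--\ref{c:gap}, and let $A\in\mathcal A(L,\kappa)$ for some $L\ge0$. Then, for every $x\ge0$, the estimator of Section \ref{sec:estimator} satisfies
\[
\ell(\hat A,A)\le C\,\frac{(L+1)\log\kappa+x+\kappa^2|N|^2}{T}
\]
with probability at least $1-e^{-x}$.
\end{thm}

The estimator uses $\delta$, $(a_h)$, $s$ and $\kappa$, but not $L$. Nothing is assumed about $N$, which may depend on the sources. It can absorb sensor noise, the tail of an infinite filter, or a slow drift of the filter. When $N=0$, conditioning that deteriorates polynomially in $L$ costs only a factor $\log L$.

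\begin{thm}\label{thm:lower}
Let $N=0$. Let the sources $(Z_t^{(j)})_{1-L\le t\le T}$ be independent centered Gaussian vectors with known covariance matrices between $\sigma^2I$ and $I$. There is an absolute constant $c>0$ such that every estimator $\check A$ satisfies
\[
\sup_{A\in\mathcal A(L,2)}\EE\,\ell(\check A,A)\ge c\,\sigma^2\min\Big\{1,\frac{L+1}{T}\Big\}.
\]
\end{thm}

Fix $\kappa$ and take $N=0$. Consider any class of sources satisfying the assumptions of Theorem \ref{thm:upper} and containing a member as in Theorem \ref{thm:lower}. Since $\ell\le p$, the two theorems give
\[
\inf_{\check A}\ \sup_{\text{sources}}\ \sup_{A\in\mathcal A(L,\kappa)}\EE\,\ell(\check A,A)\asymp\min\Big\{1,\frac{L+1}{T}\Big\}.
\]
In particular, uniformly consistent separation is possible if and only if $L/T\to0$.

\section{Examples}\label{sec:examples}

Condition \ref{c:gap} holds when each source fluctuates at every frequency and different sources fluctuate in unrelated ways.

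\begin{prop}\label{prop:suff}
Suppose that $a_h=0$ for $h>m$, where $2m<T$. Let $y_{j,h}(t)$ be $(\cS\Gamma_j)_{t,t+h}$ minus its average over $t$, with indices taken modulo $T$. Suppose that for some $v>0$, all $j\ne k$ and all $\omega,h,h',u$,
\[
\av_t\Big|\sum_{|h|\le m}y_{j,h}(t)e^{\ii h\omega}\Big|^2\ge v,\qquad
\big|\av_t y_{j,h}(t)\,y_{k,h'}(t+u)\big|\le\frac{v}{2(2m+1)^2}.
\]
Then Condition \ref{c:gap} holds with $\delta=v/2$.
\end{prop}

As an example, cut time into segments of length $s$. On each segment, let each source be an independent stationary Gaussian series. Draw the spectral densities independently, from a fixed law on even trigonometric polynomials of degree at most $m$ with values in $[\sigma^2,1]$. Assume that this law has variance at least $v_0>0$ at every frequency. We regard the drawn spectra as fixed and unknown.

Each averaged spectrum is then a convex combination of two independent draws, up to $O(m^2/s)$. So for large fixed $s$ the first inequality holds with $v=v_0/3$, with probability tending to one as $T\to\infty$. The second follows from Hoeffding's inequality and a union bound over $u$. Thus $\delta$ does not depend on $s$, and Theorem \ref{thm:upper} applies with a fixed $s$ for every $L$.

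The next result shows two things that cannot be done.

\begin{prop}\label{prop:neg}
Let $p=2$ and $N=0$, and let $O$ be the rotation by $\pi/4$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that, for every fixed $s$, no estimator is uniformly consistent under Conditions \ref{c:law}--\ref{c:gap} with $\delta=c/s$. This holds even for serially independent sources and $A\in\{I,O\}$.
\item[(b)] In the example above, let $m=0$ and draw the variances uniformly from $\{1/2,1\}$. Take any set of $\nu T$ frequencies in $\Omega$ that is symmetric under $\omega\mapsto-\omega$. Averaged over the variances, the laws of the Fourier coefficients of $X$ on this set under $A=I$ and $A=O$ are within $CTs\nu^2$ in total variation, where $C$ is an absolute constant.
\end{enumerate}
\end{prop}

By (a), the threshold $s_0$ must grow at least like $1/\delta$. Part (b) concerns methods that separate each frequency using only a band of width $O(1/L)$ around it, on which the filter is roughly constant. In this example they fail unless $T$ is at least of order $L^2/s$, even if the permutation problem is solved for them. Theorem \ref{thm:upper} succeeds on the same sources as soon as $T/L\to\infty$. Part (b) does not apply to methods that couple frequencies, such as independent vector analysis.

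\section{Conclusion}\label{sec:conclusion}

For non-stationary sources, the statistical cost of reverberation is the number of filter coefficients divided by the length of the recording. Unknown source laws, fast changes in the sources and the permutation problem affect only the constant.

Several questions remain. The estimator searches an exponentially large set, and we do not know whether the same rate is attainable in polynomial time. The factor $\log\kappa$ may be removable, and Condition \ref{c:law} excludes heavy tails. The obstruction in Proposition \ref{prop:neg}(a) uses non-Gaussian sources, so shorter blocks may suffice in the Gaussian case, as they do for $L=0$ in \cite{BMNV}. Finally, we obtain rates but no limiting distribution, so our results do not contain the central limit theorem of \cite{BMNV}.

\appendix

\section{Setting and notation}\label{app:setting}

Appendix \ref{app:block} studies a statistic built from block autocovariances. Appendix \ref{app:tests} uses it to test between two filters. Appendix \ref{app:upper} proves Theorem \ref{thm:upper}, and Appendix \ref{app:rest} proves the remaining statements.

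In Appendices \ref{app:setting}--\ref{app:upper}, Conditions \ref{c:law}--\ref{c:gap} hold. The positive constants $c,C$ may change from line to line. They never depend on $T,s,L,\kappa$ or $\gamma$. We set $b=6/\sqrt\delta$ and let $\Gamma$ be block diagonal with blocks $\Gamma_j$. We write
\[
(x,y)=\operatorname{Re}x^*y,\qquad\langle M,M'\rangle=T^{-1}\operatorname{Re}\tr(MM'^*).
\]
The map $\cS$ acts on each $T\times T$ block of a matrix. It is a contraction for $\|\cdot\|$ and $\|\cdot\|_2$, and it commutes with left and right multiplication by filters. The same holds for its adjoint $\cS^*$.

The logarithmic Sobolev inequality tensorizes, so it holds for $Z$. We use three standard consequences; see \cite[Ch.~5]{Ledoux} and \cite{AS}. For smooth functions $\varphi$ of $Z$ and $k\ge2$,
\begin{equation}\label{eq:poin}
\operatorname{Var}\varphi\le\EE|\nabla\varphi|^2,\qquad
\|\varphi-\EE\varphi\|_{L^k}\le C\sqrt k\,\big\||\nabla\varphi|\big\|_{L^k}.
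\end{equation}
For $1$-Lipschitz $\varphi$,
\begin{equation}\label{eq:conc}
\PP(|\varphi-\EE\varphi|>t)\le2\exp(-t^2/2).
\end{equation}
It follows that $\Gamma\le I$. Since $Z$ is symmetric, every smooth, odd, $C$-Lipschitz vector-valued function $W$ of $Z$ satisfies $\EE WW^*\le CI$. For any complex matrix $V$, we also get $\EE|VZ|^2\le T\|V\|_2^2$ and
\begin{equation}\label{eq:norm}
\PP\Big(\big||VZ|-(\EE|VZ|^2)^{1/2}\big|>(2+t)\|V\|\Big)\le2\exp(-t^2/2).
\end{equation}
In the other direction, Condition \ref{c:gap} with $g'=0$ gives, for every scalar filter $g$,
\begin{equation}\label{eq:floor}
\EE|gZ^{(k)}|^2\ge T\|g\Gamma_k\|_2^2\ge T\|g\,\cS\Gamma_k\|_2^2\ge\delta T\|g\|_2^2 .
\end{equation}

Call $Y=DZ$ an \emph{admissible input} if $Z$ satisfies Conditions \ref{c:law}--\ref{c:gap} and $D$ is a diagonal filter with $\|D-I\|\le\gamma\le1/2$. Its components are independent and symmetric. The matrix $\Sigma_Y=\EE YY^*$ is block diagonal, and $\|\Sigma_Y-\Gamma\|\le3\gamma$. Permuting the components preserves admissibility.

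A matrix is \emph{monomial} if it is a permutation matrix times an invertible diagonal matrix. For every $p\times p$ matrix $G$,
\begin{equation}\label{eq:comm}
\sum_i\|GP_i-P_iG\|_F^2=2\|\off G\|_F^2 .
\end{equation}

\begin{lem}\label{lem:matrix}
Let $G$ be a $p\times p$ matrix with $\|G\|,\|G^{-1}\|\le b$, and let $R_i=GP_iG^{-1}$.
\begin{enumerate}
\item[(i)] $\|R_i-P_i\|_F\le\sqrt2\,b\|\off G\|_F$ and $\|\off G^{-1}\|_F\le b^2\|\off G\|_F$.
\item[(ii)] There is a monomial $G'$ with $\|G'\|,\|G'^{-1}\|\le2b$ and $\|G-G'\|_F^2\le C\sum_i\|\off R_i\|_F^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:comm} and the identities
\[
R_i-P_i=(GP_i-P_iG)G^{-1},\qquad G^{-1}P_i-P_iG^{-1}=-G^{-1}(GP_i-P_iG)G^{-1}.
\]
For (ii), note that $(R_i)_{jk}=G_{ji}(G^{-1})_{ik}$. Row $i$ of $G^{-1}$ has an entry of modulus at least $1/(b\sqrt p)$, in column $k(i)$, say. Let $G''$ retain only the entries $(k(i),i)$ of $G$. Then
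\[
\|G-G''\|_F^2\le pb^2\sum_i\|\off R_i\|_F^2 .
\]
If the right side is at most $(2b)^{-2}$, then $G''$ is invertible, hence monomial, and we take $G'=G''$. Otherwise $G'=I$ works.
\end{proof}

Since $\|\off(G\Pi)\|_F=\|\off(\Pi G)\|_F$, part (i) gives
\begin{equation}\label{eq:dsym}
d(B_0,B_1)^2\le\beta+(1+b^4)\Delta(\tilde G)^2 .
\end{equation}

\section{A block autocovariance statistic}\label{app:block}

Fix an integer $m$ with $2m<s$. Constants in this appendix may depend on $m$. Put $b_1=12b^3$, and call a random vector \emph{tame} if it equals $VZ$ with $\|V\|\le b_1$.

Let $\zeta$ be a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $S_h$ be the $s\times s$ matrix with ones at the positions $(t+h,t)$ and zeros elsewhere. For $y\in\mathbb{C}^s$, define
\[
\psi(y)=\zeta\Big(\frac{|y|^2}{4b_1^2s}\Big)y,\qquad
\Theta(y)=\sum_{|h|\le m}\frac{\psi(y)^*S_h^*\psi(y)}{s}\,S_h .
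\]
Thus $\Theta(y)$ is the Hermitian Toeplitz matrix of sample autocovariances, up to lag $m$, of a truncated block. The map $\psi$ is odd and $C$-Lipschitz, and $|\psi|\le C\sqrt s$. The $2m+1$ coefficients of $\Theta$ are even, bounded by $C$, and $Cs^{-1/2}$-Lipschitz.

Let $J_t:\mathbb{C}^T\to\mathbb{C}^s$ extract the times $t+1,\dots,t+s$ modulo $T$. Since $s^{-1}\sum_{t=1}^TJ_t^*J_t=I$, any vectors $x_t\in\mathbb{C}^s$ satisfy
\begin{equation}\label{eq:frame}
\Big|\frac1s\sum_tJ_t^*x_t\Big|^2\le\frac1s\sum_t|x_t|^2 .
\end{equation}
For $z,v\in\mathbb{C}^{pT}$ with components $z_j,v_j\in\mathbb{C}^T$, define
\[
\Phi(z,v)_j=\frac1s\sum_tJ_t^*\,\Theta(J_tz_j)\,\psi(J_tv_j).
\]
By \eqref{eq:frame}, $\Phi$ is globally $C$-Lipschitz. It is smooth and odd in $v$, and it is unchanged when any $z_j$ changes sign.

For tame $z$, let $\bar\Gamma$ be the block diagonal matrix with blocks $s^{-1}\sum_tJ_t^*\,\EE\Theta(J_tz_j)\,J_t$. It is Hermitian and $\|\bar\Gamma\|\le C$. Put
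\[
\rho(z,v)=\Phi(z,v)-\bar\Gamma v .
\]

\begin{lem}\label{lem:block}
Let $z,v,v'$ be tame.
\begin{enumerate}
\item[(i)] $\EE\,\rho(z,v)\rho(z,v)^*\le Cs^{-1}I$.
\item[(ii)] If $v-v'=FZ$ for a filter $F$, then $\EE|\rho(z,v)-\rho(z,v')|^2\le CT\|F\|_2^2/s$.
\item[(iii)] If $z$ is an admissible input, then $\|\bar\Gamma-\cS^*\cS\Gamma\|\le2\sum_{h>m}a_h+C(\gamma+1/s)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat one component, whose index we omit. Put $\bar\Theta_t=\EE\Theta(J_tz)$ and
\[
w_t=\|\Theta(J_tz)-\bar\Theta_t\|+\mathbf 1\{\max(|J_tv|,|J_tv'|)\ge2b_1\sqrt s\}.
\]
By \eqref{eq:conc}, the indicator has expectation at most $4e^{-s/2}$, and $\EE w_t^4\le Cs^{-2}$.

(i) Fix a vector $x$. The variable $(x,\rho(z,v))$ is odd in $Z$, so it is centered. It equals $s^{-1}\sum_t\varphi_t(J_tz,J_tv)$, where
\[
\varphi_t(y,y')=\big(J_tx,\ \Theta(y)\psi(y')-\bar\Theta_ty'\big).
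\]
At the point $(J_tz,J_tv)$,
\[
|\nabla\varphi_t|\le Cw_t|J_tx|+\frac{C}{\sqrt s}\sum_{|h|\le m}\big|(J_tx)^*S_h\psi(J_tv)\big| .
\]
As $\psi(J_tv)$ is an odd Lipschitz function of $Z$, this gives $\EE|\nabla\varphi_t|^2\le C|J_tx|^2/s$. By \eqref{eq:poin} and \eqref{eq:frame},
\[
\EE(x,\rho)^2\le\frac Cs\sum_t\EE|\nabla\varphi_t|^2\le\frac{C|x|^2}{s}.
\]
Applying this to $x$ and $\ii x$ proves (i).

(ii) The contribution of block $t$ to the difference has norm at most $Cw_t|J_tFZ|$. Each row of $F$ has Euclidean norm at most $\|F\|_2$, so $\EE|J_tFZ|^4\le Cs^2\|F\|_2^4$. Now use \eqref{eq:frame} and the Cauchy--Schwarz inequality.

(iii) Removing the truncation changes the expected coefficients of $\Theta$ by at most $Ce^{-s/4}$. Without it, the entry $(t+h,t)$ of $\bar\Gamma$, for $|h|\le m$, is
\[
\frac1{s^2}\sum_u(s-|h|-|u|)_+\,(\Sigma_Y)_{t+u+h,\,t+u}.
\]
The same entry of $\cS^*\cS\Sigma_Y$ has weights $(s-|u|)_+/s^2$, so the two differ by at most $C/s$. Replacing $\Sigma_Y$ by $\Gamma$ changes each entry by at most $3\gamma$. These errors lie on $2m+1$ cyclic diagonals. By Condition \ref{c:memory}, the other diagonals of $\cS^*\cS\Gamma$ form a matrix of norm at most $2\sum_{h>m}a_h$.
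\end{proof}

Our test statistics are signed sums of terms of the form
\[
Q[E,V,V'](z)=T^{-1}\big(Vz,\ E\,\Phi(z,V'z)\big),
\]
where $E$ is a filter and $V,V'$ are matrices. With $\Sigma=\EE zz^*$,
\begin{equation}\label{eq:mean}
\EE Q[E,V,V'](z)=\langle E\bar\Gamma,\,V\Sigma V'^*\rangle+T^{-1}\EE\big(Vz,\,E\rho(z,V'z)\big).
\end{equation}

\begin{lem}\label{lem:dev}
Let $z$ be tame, $\|E\|,\|V\|,\|V'\|\le C$ and $\|E\|_2\le C\epsilon$. Write $Q=Q[E,V,V']$. For every $\eta>0$ there is $c>0$ such that, on an event of probability at least $1-c^{-1}\exp(-c\epsilon^2T)$,
\[
|Q(z+e)-\EE Q(z)|\le\eta\epsilon^2\qquad\text{for all }|e|\le c\epsilon\sqrt T .
\]
\end{lem}

\begin{proof}
Put $q=TQ$ and $H(z)=|E\Phi(z,V'z)|+|E^*Vz|$. Then $|\nabla q|\le CH$ everywhere, and $H$ is $C$-Lipschitz. Both $\Phi(z,V'z)$ and $Vz$ are odd Lipschitz functions of $Z$, so $\EE H(z)^2\le C\epsilon^2T$. By \eqref{eq:conc} and then \eqref{eq:poin},
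\[
\|H(z)\|_{L^k}\le C(\epsilon\sqrt T+\sqrt k),\qquad
\|q(z)-\EE q(z)\|_{L^k}\le C(\epsilon\sqrt{Tk}+k).
\]
Take $k=c\epsilon^2T$ with $c$ small; the claim is void if $k<2$. By Markov's inequality, with probability at least $1-2\exp(-k)$,
\[
H(z)\le C\epsilon\sqrt T\quad\text{and}\quad|q(z)-\EE q(z)|\le C\sqrt c\,\epsilon^2T .
\]
Finally, $|q(z+e)-q(z)|\le C|e|(H(z)+|e|)$ for every $e$.
\end{proof}

\section{Tests between two filters}\label{app:tests}

Say that a filter $G$ is \emph{detectable at scale $\epsilon$} if there is a test with the following property. For every admissible $Y$ and $\iota\in\{0,1\}$, on an event of probability at least $1-c^{-1}\exp(-c\epsilon^2T)$, the test returns $\iota$ at all points
\[
G^\iota Y+e,\qquad|e|\le c\epsilon\sqrt T .
\]
Here $G^0=I$ and $G^1=G$. The three results below hold for all $\gamma\le\gamma_0$ and $s\ge s_0$. The constants $c,\gamma_0,s_0$ depend only on $p$, $\delta$ and $(a_h)$. The probability bounds are void unless $\epsilon^2T$ is large, so we assume that it is.

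We begin with filters that only rescale and reorder the sources at each frequency.

\begin{lem}\label{lem:perm}
Suppose that every $G(\omega)$ is monomial and $\|G\|,\|G^{-1}\|\le2b$. Then $G$ is detectable at scale $\Delta(G)$.
\end{lem}

\begin{proof}
\emph{Choice of a frequency shift.} Let $\pi_\omega$ be the permutation underlying $G(\omega)$. For $\theta\in\Omega$, let $\mu(\theta)$ be the proportion of $\omega$ with $\pi_\omega\ne\pi_{\omega-\theta}$. Let the most common permutation have proportion $1-\nu$. Then $\Delta(G)^2\le4pb^2\nu$ and $\av_\theta\mu(\theta)\ge\nu$.

Let $\theta_0\le1$ be a constant chosen below, and take $s_0\ge2\pi/\theta_0$. The function $\mu$ is subadditive. Every element of $\Omega$ is a sum of at most $14/\theta_0$ elements of $\Omega\cap[0,\theta_0]$. Hence some $\theta\in\Omega\cap[0,\theta_0]$ has
\[
\mu:=\mu(\theta)\ge c\,\theta_0\,\Delta(G)^2 .
\]
It suffices to prove detectability at scale $\sqrt\mu$.

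\emph{The statistic.} Let $M$ multiply the values at time $t$ by $e^{\ii\theta t}$. By Condition \ref{c:memory},
\[
\|M\Gamma M^*-\Gamma\|\le w:=2\sum_ha_h\min(2,\theta_0h),
\]
and $w\to0$ as $\theta_0\to0$. The matrix $G_\theta=MGM^*$ is the filter $\omega\mapsto G(\omega-\theta)$. Put
\[
K=GG_\theta^{-1},\qquad E=\off K,\qquad F=\off(K^{-1}).
\]
The filters $E,F$ vanish outside a proportion $\mu$ of the frequencies, so they have rank at most $p\mu T$. At those frequencies $E$ has an entry of modulus at least $(2b)^{-2}$. Define
\[
\tau=Q[E,KM,M]-Q[E,I,K^{-1}]-Q[F,M,KM]+Q[F,K^{-1},I].
\]

\emph{Its mean.} Let $z=G^\iota Y$. All arguments of $\Phi$ in $\tau(z)$ are tame. Let $\chi$ be the projection on the frequencies just described. By Lemma \ref{lem:block}(i), a remainder in \eqref{eq:mean} is at most
\[
T^{-1}(\EE|\chi Vz|^2)^{1/2}(\EE|E\rho|^2)^{1/2}\le C\mu/\sqrt s,
\]
and likewise for $F$. Therefore
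\begin{equation}\label{eq:meanperm}
\EE\tau(z)=\langle E\bar\Gamma-\bar\Gamma F^*,\,\Xi\rangle+O(\mu/\sqrt s),\qquad
\Xi=KM\Sigma M^*-\Sigma(K^{-1})^* .
\end{equation}

If $\iota=1$, then $\Sigma=G\Sigma_YG^*$ and $\Xi=G(M\Sigma_YM^*-\Sigma_Y)G_\theta^*$. Thus $\|\Xi\|\le C(\gamma+w)$. The rank bound gives $|\EE\tau|\le C(\gamma+w+s^{-1/2})\mu$.

If $\iota=0$, replace $\bar\Gamma$ by $\cS^*\cS\Gamma$ in \eqref{eq:meanperm}, and then $\Xi$ by $K\Gamma-\Gamma(K^{-1})^*$. By Lemma \ref{lem:block}(iii) and the rank bound, the total error is at most
\[
\Big(C'\sum_{h>m}a_h+C(\gamma+w+s^{-1/2})\Big)\mu,
\]
where $C'$ does not depend on $m$. The first argument of the inner product has zero diagonal blocks. The off-diagonal part of the second is $E\Gamma-\Gamma F^*$. So the inner product becomes
\[
\|E(\cS\Gamma)-(\cS\Gamma)F^*\|_2^2\ge\delta\|E\|_2^2\ge\delta(2b)^{-4}\mu,
\]
by Condition \ref{c:gap} applied to each block.

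Choose $m$ large, and then $\theta_0$, $\gamma_0$ and $1/s_0$ small, so that all errors are at most a quarter of $\delta(2b)^{-4}\mu$. Return $0$ if $\tau$ exceeds half of this quantity, and $1$ otherwise. Lemma \ref{lem:dev} with $\epsilon=\sqrt\mu$ completes the proof.
\end{proof}

\begin{lem}\label{lem:mix}
Every filter $G$ with $\|G\|,\|G^{-1}\|\le b$ is detectable at scale $\epsilon=\Delta(G)$.
\end{lem}

\begin{proof}
After permuting the inputs under $\iota=1$, we may assume that $\epsilon=\|\off G\|_2$. Put $R_i=GP_iG^{-1}$, and let $c_1$ be a small constant.

\emph{Nearly monomial filters.} Suppose that $\sum_i\|\off R_i\|_2^2\le c_1^2\epsilon^2$. Applying Lemma \ref{lem:matrix}(ii) at each frequency gives a filter $G'$ as in Lemma \ref{lem:perm}, with $\|G-G'\|_2\le Cc_1\epsilon$. For small $c_1$ we have $\Delta(G')\ge\epsilon/2$. By \eqref{eq:norm}, $|(G-G')Y|\le Cc_1\epsilon\sqrt T$ with probability at least $1-2\exp(-cc_1^2\epsilon^2T)$. Fix $c_1$ so small that this is at most half of the perturbation tolerated by the test for $G'$. That test then also detects $G$.

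\emph{The statistic in the remaining case.} Otherwise there is an index $i$ for which $R=R_i$, $P=P_i$ and $E=R-P$ satisfy
\[
\|\off E\|_2^2\ge c_1^2\epsilon^2/p,\qquad\|E\|_2\le\sqrt2\,b\epsilon .
\]
The second bound is Lemma \ref{lem:matrix}(i). We now use a new value of $m$, chosen after $c_1$, and put
\[
\tau=Q[E,R,I-R]-Q[E,I-R,R].
\]
With $u=Rz$ and $v=z-u$, this reads
\[
T\tau(z)=(u,E\Phi(z,v))-(v,E\Phi(z,u)).
\]
For $z=G^\iota Y$, the vectors $z,u,v$ are tame.

\emph{The mean for $\iota=1$.} Here $u=GPY$ depends only on $Z^{(i)}$, and $v=G(I-P)Y$ only on the other sources. Put $y=Pu+(I-P)v$. Changing the sign of $Z^{(i)}$ changes the signs of $u$ and $y_i$. It leaves $v$ and the other $y_j$ fixed. Hence $(u,E\Phi(y,v))$ and $(v,E\Phi(y,u))$ both have mean zero.

It remains to bound the effect of replacing $y$ by $z$. With $x=E^*u$,
\[
\big|(x,\Phi(z,v)-\Phi(y,v))\big|\le\frac{C}{s^{3/2}}\sum_{j,t}|J_t(z_j-y_j)|\sum_{|h|\le m}\big|(J_tx_j)^*S_h\psi(J_tv_j)\big| .
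\]
We have $z-y=(I-2P)Ez$. So both $z-y$ and $x$ are images of $Z$ under filters whose $\|\cdot\|_2$ norm is at most $C\epsilon$. This gives
\[
\EE|J_t(z_j-y_j)|^2\le Cs\epsilon^2,\qquad\EE|J_tx_j|^2\le Cs\epsilon^2 .
\]
The vector $\psi(J_tv_j)$ is independent of $x$, and its second moment matrix is at most $CI$. Therefore $\EE|(J_tx_j)^*S_h\psi(J_tv_j)|^2\le Cs\epsilon^2$. By the Cauchy--Schwarz inequality, the replacement changes the mean by at most $CT\epsilon^2/\sqrt s$. The same argument applies with $u$ and $v$ exchanged. Thus
\begin{equation}\label{eq:null}
|\EE\tau|\le C\epsilon^2/\sqrt s .
\end{equation}

\emph{The mean for $\iota=0$.} Now $z=Y$. Put $u^0=Pz$ and $v^0=(I-P)z$, so that $u=u^0+Ez$ and $v=v^0-Ez$. The first remainder in \eqref{eq:mean} involves
\[
(u,E\rho(z,v))=\big(E^*u,\,\rho(z,v)-\rho(z,v^0)\big)+\big(Ez,\,E\rho(z,v^0)\big)+\big(u^0,\,E\rho(z,v^0)\big).
\]
The last term has mean zero, by changing the sign of $Z^{(i)}$. The first two have means of size at most $CT\epsilon^2/\sqrt s$, by Lemma \ref{lem:block}(ii) and (i), respectively. The second remainder is treated in the same way.

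Since $P$ commutes with $\Sigma=\Sigma_Y$,
\[
R\Sigma(I-R)^*-(I-R)\Sigma R^*=R\Sigma-\Sigma R^*=E\Sigma-\Sigma E^* .
\]
This matrix is anti-Hermitian, so \eqref{eq:mean} yields
\[
\EE\tau=\tfrac12\langle E\bar\Gamma-\bar\Gamma E^*,\,E\Sigma-\Sigma E^*\rangle+O(\epsilon^2/\sqrt s).
\]
Replace $\bar\Gamma$ by $\cS^*\cS\Gamma$, and then $\Sigma$ by $\Gamma$. The total error is at most $(C'\sum_{h>m}a_h+C(\gamma+s^{-1/2}))\epsilon^2$, with $C'$ independent of $m$. The main term becomes
\[
\tfrac12\|E(\cS\Gamma)-(\cS\Gamma)E^*\|_2^2\ge\delta\|\off E\|_2^2\ge\delta c_1^2\epsilon^2/p,
\]
by Condition \ref{c:gap} applied to the off-diagonal blocks.

Choose $m$ large, and then decrease $\gamma_0$ and $1/s_0$, so that this error and \eqref{eq:null} are at most a quarter of $\delta c_1^2\epsilon^2/p$. Threshold $\tau$ at half of this quantity and apply Lemma \ref{lem:dev}.
\end{proof}

We now remove the bound on the conditioning and allow for the boundary term in \eqref{eq:circ}.

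\begin{prop}\label{prop:pair}
There is $c>0$ with the following property. Let $B_0,B_1$ be invertible filters, let $d=d(B_0,B_1)$, and let $\cE$ be a subspace of dimension at most $cd^2T$. There is a test such that, for every admissible $Y$ and $\iota\in\{0,1\}$, on an event of probability at least $1-c^{-1}\exp(-cd^2T)$, it returns $\iota$ at all points
\[
X=B_\iota(Y+e)+f,\qquad|e|\le cd\sqrt T,\quad f\in\cE .
\]
\end{prop}

\begin{proof}
Put $G=B_0^{-1}B_1$, and let $c_2\le1/2$ be a small constant.

\emph{Few irregular frequencies.} Suppose that $\beta\le c_2d^2$. By \eqref{eq:dsym}, $\Delta(\tilde G)^2\ge d^2/(2+2b^4)$. Let $\chi$ project on the regular frequencies, and let $\Lambda$ project on the orthogonal complement of $\chi B_0^{-1}\cE$. Then
\[
\Lambda\chi B_0^{-1}X=\Lambda\chi\tilde G^\iota(Y+e)=\tilde G^\iota Y+e',\qquad
e'=(\Lambda\chi-I)\tilde G^\iota Y+\Lambda\chi\tilde G^\iota e .
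\]
The matrix $\Lambda\chi-I$ has norm at most $2$ and rank at most $p\beta T+\dim\cE$. By \eqref{eq:norm}, with probability at least $1-2\exp(-c_2d^2T/2)$,
\[
|e'|\le C(\sqrt{c_2}+\sqrt c)\,d\sqrt T .
\]
For small $c_2$ and $c$, the test of Lemma \ref{lem:mix} for $\tilde G$ tolerates this perturbation. We apply it to $\Lambda\chi B_0^{-1}X$.

\emph{Many irregular frequencies.} Suppose that $\beta>c_2d^2$. Exchanging $B_0$ and $B_1$ if necessary, we have $\|G(\omega)\|>b$ at a proportion $\beta'\ge\beta/2$ of the frequencies. At each of them choose a unit row vector $w(\omega)$ with $|w(\omega)G(\omega)^{-1}|\le1/b$, and put $w(\omega)=0$ elsewhere. Let $\Lambda$ now project on the orthogonal complement of $wB_1^{-1}\cE$.

The vector $\Lambda wB_1^{-1}X$ equals $\Lambda w(Y+e)$ if $\iota=1$, and $\Lambda wG^{-1}(Y+e)$ if $\iota=0$. By \eqref{eq:floor} and the choice of $b$,
\[
\EE|wY|^2\ge\frac{\delta\beta'T}4,\qquad\EE|wG^{-1}Y|^2\le\frac{9\beta'T}{4b^2}=\frac{\delta\beta'T}{16}.
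\]
Applying $\Lambda$ lowers these expectations by at most $C\dim\cE$. Return $1$ if $|\Lambda wB_1^{-1}X|>\frac38(\delta\beta'T)^{1/2}$, and $0$ otherwise. For small $c$, the claim follows from \eqref{eq:norm}.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

Take $\gamma=\gamma_0$ and $s_0$ from Appendix \ref{app:tests}. For $B,B'\in\mathcal A(L,\kappa)$ and $G=B^{-1}B'$, we have
\[
B'P_iB'^{-1}-BP_iB^{-1}=B(GP_i-P_iG)B'^{-1}.
\]
Together with \eqref{eq:comm}, this gives
\begin{equation}\label{eq:dP}
\kappa^{-2}d_P(B,B')\le\sqrt2\,\|\off G\|_2\le\kappa^2d_P(B,B').
\end{equation}
This inequality does not involve the lengths of the filters.

\begin{lem}\label{lem:count}
Let $B_*$ be a candidate, $L$ a level and $r\ge r_L$. At most $\exp(Cr\sqrt{n_LT})$ members $B$ of $\mathcal B_L$ satisfy $d(B_*,B)\le r$.
\end{lem}

\begin{proof}
For each such $B$ there is a permutation $\Pi$ with $\|\off(B_*^{-1}B\Pi)\|_2^2\le p\kappa^4r^2$, because $\|B_*^{-1}B\|\le\kappa^2$ at the irregular frequencies. By \eqref{eq:dP}, these $B$ fall into $p!$ groups, each of $d_P$-diameter at most $C\kappa^4r$.

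Fix a group and a member $B^\circ$ of it. By Cramer's rule, for $B$ in the group,
\[
\big(BP_iB^{-1}-B^\circ P_i(B^\circ)^{-1}\big)_{i\le p}=\frac{q_B}{\det B\,\det B^\circ},
\]
where $q_B$ is a $p$-tuple of matrix polynomials of degree at most $2pL$. Both determinants have modulus between $\kappa^{-p}$ and $\kappa^p$ at all frequencies. Hence $\|q_B\|_2\le C\kappa^{2p+4}r$.

Suppose that two members satisfy $\|B-B'\|\le\xi$ and $\|q_B-q_{B'}\|_2\le\xi r$. Their reciprocal determinants differ by at most $C\kappa^{3p}\xi$, so $d_P(B,B')\le C\kappa^{6p+4}\xi r$. For $\xi=c\gamma_0\kappa^{-6p-6}r_L/r$, condition \eqref{eq:net} forces $B=B'$.

Both $B$ and $q_B$ range over balls in normed spaces of dimension at most $C(L+1)$. The volume bound for covering numbers therefore shows that the group has at most $(C\kappa r/r_L)^{C(L+1)}$ members. The logarithm of this number is at most $Cn_Lr/r_L=Cr\sqrt{n_LT}$.
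\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $\ell\le p$, we may assume that $L+1\le T/2$. Increasing $L+1$ by a factor of at most two, we may assume that $L$ is a level.

\emph{A candidate near the truth.} By maximality, some $B_*\in\mathcal B_L$ satisfies $\|A-B_*\|\le\gamma/\kappa$ and $d_P(A,B_*)\le r_L/\kappa^2$. Put $H=B_*^{-1}A$, and let $D$ be its diagonal part. Then $\|H-I\|\le\gamma$, so $Y=DZ$ is admissible. Moreover $\|\off H\|\le1$, and $\|\off H\|_2\le r_L$ by \eqref{eq:dP}. Equation \eqref{eq:circ} becomes
\[
X=B_*(Y+e)+f,\qquad e=(\off H)Z+B_*^{-1}N,\qquad f\in\cE_L .
\]
By \eqref{eq:norm}, with probability at least $1-e^{-x}/2$,
\begin{equation}\label{eq:e}
|e|\le C\sqrt{n_L+x}+\kappa|N| .
\end{equation}

\emph{This candidate wins against all distant ones.} Take $C_1$ so large that every pair sent to the test satisfies the dimension bound of Proposition \ref{prop:pair}. Let $r^2=C_2(n_L+x)/T$, where $C_2\ge C_1$ is large.

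For $R=2^kr$, $k\ge0$, consider the candidates $B$ that are tested against $B_*$ and satisfy $R<d(B_*,B)\le2R$. Their levels $L'$ satisfy $C_1n_{L'}\le4R^2T$, and there are at most $CR^2T$ such levels. By Lemma \ref{lem:count}, the number of these candidates is at most
\[
CR^2T\exp\big(CR^2T/\sqrt{C_1}\big).
\]
For each of them, the event in Proposition \ref{prop:pair} fails with probability at most $c^{-1}\exp(-cR^2T)$. Choose $C_1$ and then $C_2$ large, and sum over $k$. With probability at least $1-e^{-x}/2$, none of these events fails.

Assume this, and assume \eqref{eq:e}. Put $r'=r+C\kappa|N|/\sqrt T$ with $C$ large, and let $B$ be a candidate with $d=d(B_*,B)>r'$. If $B$ is tested against $B_*$, then $|e|\le cd\sqrt T$ and $f$ lies in the subspace used by the test, so $B_*$ wins. If it is not tested, then
\[
C_1n_L<d^2T<C_1n_{L'},
\]
where $L'$ is the larger level. So $B$ has the higher level, and $B_*$ wins again.

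It follows that the criterion \eqref{eq:crit} is at most $r'$ at $B_*$, and hence also at $\hat A$. If $d(\hat A,B_*)$ exceeded $r'$, then $B_*$ would win against $\hat A$, contradicting this bound. Thus $d(\hat A,B_*)\le r'$.

\emph{From the discrepancy to the loss.} Put $G=\hat A^{-1}B_*$, so that $\hat A^{-1}A=GH$. Choose $\Pi$ with $\|\off(\Pi\tilde G)\|_2=\Delta(\tilde G)$. At a regular frequency, every row of $\Pi GH$ has norm at least $1/(2b)$, and
\[
\|\off(\Pi GH)\|_F\le2\|\off(\Pi\tilde G)\|_F+b\|\off H\|_F .
\]
The irregular frequencies contribute at most $p\beta$ to \eqref{eq:loss}. Therefore
\[
\ell(\hat A,A)\le C\big(d(\hat A,B_*)^2+r_L^2\big)\le C(r'^2+r_L^2),
\]
which is the stated bound.
\end{proof}

\section{Lower bounds and examples}\label{app:rest}

For invertible filters $W,W'$ with rows $w_j,w'_j$, define
\[
\lambda(W,W')^2=\min_\pi\sum_j\av_\omega\sin^2\angle\big(w_{\pi(j)}(\omega),\,w'_j(\omega)\big).
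\]
The sine of the angle is a metric on complex lines, so $\lambda$ is a pseudometric. We have $\ell(\check A,A)=\lambda(\check A^{-1}A,I)^2$. Multiplication by a matrix changes sines by at most its condition number. Hence, for $A\in\mathcal A(L,2)$,
\begin{equation}\label{eq:lambda}
\ell(\check A,A)\ge\lambda(\check A^{-1},A^{-1})^2/16 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By passing to a subclass, assume that $L<T$. Let $n=\lfloor L/2\rfloor+1$ and $r^2=\sigma^2n/(16T)$. The Fej\'er kernel $K_n(\omega)=\sum_{|u|<n}(1-|u|/n)e^{\ii u\omega}$ is non-negative, and its $n$ translates by multiples of $2\pi/n$ sum to $n$. For signs $(\xi_k)$ indexed modulo $n$, with $\xi_k=\xi_{-k}$, put
\[
g_\xi(\omega)=\frac rn\,e^{-\ii(n-1)\omega}\sum_{k=0}^{n-1}\xi_kK_n(\omega-2\pi k/n).
\]
This scalar filter has real coefficients, at lags in $[0,L]$, and $|g_\xi|\le r\le1/4$. There are at least $n/2$ free signs. Let $h(\xi,\xi')$ be the number of free signs that differ.

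The coefficients of $g_\xi$ are $r(1-|u|/n)\hat\xi(u)$, $|u|<n$, where $\hat\xi(u)=\av_k\xi_ke^{-2\pi\ii ku/n}$. Every residue modulo $n$ occurs at most twice, and at least once with $|u|\le n/2$. Parseval's identity gives
\begin{equation}\label{eq:cube}
\frac{r^2}{n}\,h(\xi,\xi')\le\|g_\xi-g_{\xi'}\|_2^2\le\frac{16r^2}{n}\,h(\xi,\xi').
\end{equation}

Let $A_\xi$ be the identity with the extra entry $g_\xi$ at position $(1,2)$. Then $A_\xi\in\mathcal A(L,2)$. In $\lambda(A_\xi^{-1},A_{\xi'}^{-1})^2$, the identity permutation gives at least $\|g_\xi-g_{\xi'}\|_2^2/2$, and every other permutation gives at least $1/2$. Hence
\begin{equation}\label{eq:sep}
\lambda(A_\xi^{-1},A_{\xi'}^{-1})^2\ge\frac{r^2}{2n}\,h(\xi,\xi').
\end{equation}

Reveal sources $2,\dots,p$ to the statistician. Given them, only the first component of $X$ is random. It is Gaussian with covariance $\Gamma_1\ge\sigma^2I$, and its mean is the convolution of $g_\xi$ with the second source. If $h(\xi,\xi')=1$, then by \eqref{eq:cube} the Kullback--Leibler divergence between the two laws is at most
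\[
\frac{T\|g_\xi-g_{\xi'}\|_2^2}{2\sigma^2}\le\frac12 .
\]
By Assouad's lemma \cite[Theorem 2.12]{Tsy}, every estimator $\check\xi$ has $\max_\xi\EE h(\check\xi,\xi)\ge cn$.

Given $\check A$, let $\check\xi$ minimize $\lambda(\check A^{-1},A_{\check\xi}^{-1})$. The triangle inequality, \eqref{eq:lambda} and \eqref{eq:sep} give $\ell(\check A,A_\xi)\ge cr^2h(\check\xi,\xi)/n$. The maximal risk is therefore at least $cr^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
Let $Y_j$ be the symmetric matrix with entries $y_{j,h}(t)$ at $(t,t+h)$. It equals $\cS\Gamma_j$ minus its orthogonal projection on the scalar filters. The matrix $gY_k-Y_jg'$ is also orthogonal to the scalar filters. So the left side of Condition \ref{c:gap} is at least $\|gY_k-Y_jg'\|_2^2$.

In the Fourier basis, the first hypothesis gives $\|gY_k\|_2^2\ge v\|g\|_2^2$ and $\|Y_jg'\|_2^2\ge v\|g'\|_2^2$. Writing $g=\sum_ug_uU^u$ and $g'=\sum_ug'_uU^u$, we have
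\[
\langle gY_k,Y_jg'\rangle=\operatorname{Re}\sum_{|h|,|h'|\le m}\ \sum_u g_{h-u}\,\overline{g'_{h'-u}}\ \av_t y_{k,h}(t+u-h)\,y_{j,h'}(t).
\]
By the second hypothesis, this is at most $v\|g\|_2\|g'\|_2/2$ in absolute value. Expanding the square completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
(a) Let $\phi$ be the standard normal density and $q(z)=(\cos z-e^{-1/2})/4$. Then $|q|\le1/2$, $\int q\phi=0$ and $\int z^2q(z)\phi(z)\,dz\ne0$. Draw independent uniform signs $\xi_{j,t}$. Given them, let the variables $2Z_t^{(j)}$ be independent with densities $(1+\xi_{j,t}q)\phi$.

The Holley--Stroock perturbation lemma \cite[Ch.~5]{Ledoux} multiplies the Gaussian logarithmic Sobolev constant by at most $3$, and the scaling divides it by $4$. So Condition \ref{c:law} holds for every choice of signs, and Condition \ref{c:memory} is clear. The variance of $Z_t^{(j)}$ is $1/4+c'\xi_{j,t}$ with $c'\ne0$. As $T\to\infty$, $\av_ty_{j,0}(t)^2\to c'^2/s$ in probability. The cross averages tend to zero uniformly in $u$, by Hoeffding's inequality. By Proposition \ref{prop:suff}, Condition \ref{c:gap} holds with $\delta=c'^2/(4s)$, with probability tending to one.

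Averaged over the signs, however, the $Z_t$ are independent $\mathcal N(0,I/4)$ vectors. So $X$ has the same law under $A=I$ and $A=O$. By \eqref{eq:lambda} and the triangle inequality, $\ell(\check A,I)+\ell(\check A,O)\ge c$ for every $\check A$. As the loss is bounded, the maximal risk over signs satisfying the conditions stays bounded away from zero.

(b) Take $T$ to be a multiple of $s$. Averaged over the variances, $Z$ has the law of $W/\sqrt2+\sum_{k=1}^{T/s}Z_{[k]}$ with independent summands. Here $W$ is standard Gaussian, and $Z_{[k]}$ is supported on segment $k$. Independently for each source, $Z_{[k]}$ is zero or Gaussian white noise of variance $1/2$, with equal probabilities. The vectors $Z_{[k]}$ and $OZ_{[k]}$ have the same moments up to order three, and $OW$ has the law of $W$.

Let $V$ be the real orthogonal projection on the given frequencies. Its diagonal entries equal $\nu$, so
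\[
\EE|VZ_{[k]}|^4=\EE|VOZ_{[k]}|^4\le C(s\nu)^2 .
\]
For any Borel set $\mathcal C$, the function $x\mapsto\PP(VW/\sqrt2+x\in\mathcal C)$ on the range of $V$ has fourth directional derivatives bounded by an absolute constant. Replace $Z_{[k]}$ by $OZ_{[k]}$ one segment at a time, as in Lindeberg's method. By Taylor's formula, each step changes the probability of $\mathcal C$ by at most $C(s\nu)^2$. There are $T/s$ steps.
\end{proof}

\end{document}
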